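\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\fai{\varphi}
\def\cx{\mathcal X}
\def\cd{\mathcal D}
\def\cm{\mathcal M}
\def\cp{\mathcal P}
\def\cs{\mathcal S}
\def\sub{\sqsubseteq}
\def\pk{\prec_{\ell_k}}
\def\bmo{\mathrm{BMO}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\mol}[1]{H^{M,\,#1,\,\epsilon}_{\fai,\,L}}

\begin{document}

\title{\bf\Large Molecular Characterizations of Musielak-Orlicz-Hardy Spaces
Associated with Operators without the Reverse H\"older Condition
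\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 42B35;
Secondary: 42B30, 42B25, 46E30.
\endgraf {\it Key words and phrases}. Musielak-Orlicz-Hardy space, molecule,
Lusin area function, off-diagonal estimate, reverse H\"older inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad Let $L$ be an injective sectorial operator on a doubling
metric measure space, with a bounded $H_\infty$-calculus and reinforced $(p_L,q_L)$
off-diagonal estimates on balls, and let $\fai$ be a growth function. Bui, Cao, Ky,
Yang and Yang characterized the Hardy space $H_{\fai,\,L}$ by $L^q$-molecules when
$\fai$ satisfies a reverse H\"older inequality of order $(q_L/I(\fai))'$. We obtain a
molecular characterization for \emph{every} growth function, by measuring the size of
the molecules in the BMO space associated with $L$. We also give a necessary and
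sufficient condition, independent of $L$, for the characterization by $L^q$-molecules,
$q\in(p_L,q_L)$. For $\fai(x,t)=w(x)t^p$ it reads $w\in RH_{(q/p)'}$. Finally, although
the semigroup need not act on $L^\infty$, we show that bounded molecules characterize
the quasi-norm $\|S_Lf\|_{L^\fai}+\|f\|_{L^\fai}$ for every growth function.}
\end{minipage}
\end{center}

\section{Introduction}

The classical Hardy spaces have atomic decompositions with respect to any $A_\infty$
weight \cite{st} and, more generally, any growth function $\fai$ \cite{ky}. For the
Hardy spaces associated with an operator $L$ whose semigroup has no pointwise bounds
\cite{hm,hmm,hlmmy}, the weighted theory is narrower. Yang and Yang \cite{yy} treated
self-adjoint operators with Davies-Gaffney estimates, assuming
$\fai\in\mathbb{RH}_{(2/I(\fai))'}$. Bui, Cao, Ky, Yang and Yang asked how far this
can be relaxed. For operators with $L^p$-$L^q$ off-diagonal estimates in a range
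$p_L<p\le q<q_L$, they proved in \cite[Theorem 4.8]{b} (see also \cite{b2}) that
$H_{\fai,\,L}$ is characterized by $L^q$-molecules if
\begin{equation}\label{old}
2\le q<q_L\quad\text{and}\quad q>I(\fai)[r(\fai)]'.
\end{equation}
Such a $q$ exists only if $\fai\in\mathbb{RH}_{(q_L/I(\fai))'}$.

The later results known to us keep a restriction of this kind. Martell and
Prisuelos-Arribas \cite{mp,pr} use $L^q(w)$-molecules for divergence form elliptic
operators. They need $w\in A_{q/p_L}\cap RH_{(q_L/q)'}$ for some $q\in(p_L,q_L)$.
Lin, Yang, Yang and Yuan \cite[Theorem 3.4]{lyyy} treat self-adjoint operators and
ball quasi-Banach function spaces, under a maximal inequality on an associate space
which plays the role of the condition in \cite{yy}. So the question is
\emph{whether $H_{\fai,\,L}$ has a molecular characterization for every growth function}.

We answer it under the assumptions made on $L$ in \cite{b}.

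\begin{enumerate}
\item[(I)] For every growth function, $H_{\fai,\,L}$ is characterized by molecules whose
size is measured by the oscillations $(I-e^{-tL})\alpha$, as in the space $\bmo_L$ of
\cite{dy,hm} (Theorem \ref{t1}).
\item[(II)] For $q\in(p_L,q_L)$, the $L^q$-molecules of \cite{b} characterize
$H_{\fai,\,L}$ if and only if $\fai$ satisfies a condition $(R_q)$ which does not
involve $L$ (Theorem \ref{t2}). For $\fai(x,t)=w(x)t^p$ this is $w\in RH_{(q/p)'}$, so
the change of molecules in (I) is unavoidable for every $L$ with $q_L<\infty$.
For general $\fai$, $(R_q)$ may hold for all $q$ while \eqref{old} holds for none.
\item[(III)] For every growth function, bounded molecules characterize
$\|S_Lf\|_{L^\fai}+\|f\|_{L^\fai}$ (Theorem \ref{t3}). In particular, under the
hypothesis of \cite{b}, they characterize $H_{\fai,\,L}$.
\end{enumerate}

The usual proof applies a synthesis operator $\pi_{L,\,M}$ to tent space atoms. It
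cannot give (I), because $\pi_{L,\,M}$ need not map the tent space into $H_{\fai,\,L}$
(Example \ref{e2}). We use two other ingredients. First, any gain of integrability by
the semigroup makes a function bounded modulo a function with cancellation
(Lemma \ref{trunc}). This correction is nonlinear, so it does not respect sums.
Second, we therefore apply it to the terms exchanged by pairs of dyadic cubes, so that
the corrections cancel in pairs (Proposition \ref{blocks}). The resulting pieces are
grouped by a stopping time, as in \cite{cms,fj}.

Section \ref{s2} contains preliminaries. Section \ref{s3} estimates the area function
of a molecule, and Section \ref{s4} constructs the bounded pieces. Sections \ref{s5},
\ref{s6} and \ref{s7} prove (I), (II) and (III). Section \ref{s8} gives examples; in
particular, (I) fails under Davies-Gaffney estimates alone.

We write $A\ls B$ if $A\le CB$ with $C$ depending only on $\cx$, $L$, $\fai$ and fixed
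exponents. A ball $B$ comes with a center $x_B$ and a radius $r_B$. We put
$S_0(B):=B$, $S_j(B):=2^jB\setminus2^{j-1}B$ for $j\ge1$, and
$$\omega_B(x):=\Big[1+\frac{d(x,x_B)}{r_B}\Big]^{-1},\qquad
\av g{p,E}:=\Big[\frac1{\mu(E)}\int_E|g|^p\,d\mu\Big]^{1/p}.$$
The Hardy-Littlewood maximal operator is $\cm$, and $\cm_pg:=[\cm(|g|^p)]^{1/p}$.

\section{Preliminaries}\label{s2}

\subsection{Metric measure spaces and dyadic cubes}

Let $(\cx,d)$ be a metric space with a Borel regular measure $\mu$ such that
$V(x,r):=\mu(B(x,r))\in(0,\infty)$ and $V(x,\lambda r)\ls\lambda^nV(x,r)$ for
$\lambda\ge1$. The space may be bounded and may have atoms. By Fubini's theorem, for
$h\ge0$ and $0<s\le t$,
\begin{equation}\label{fub}
\int_{B(x,t)}h\ls\int_{B(x,2t)}\av h{1,B(y,s)}\,d\mu(y),\qquad
\int_\cx h\sim\int_\cx\av h{1,B(y,s)}\,d\mu(y).
\end{equation}

Let $m$ be as in Assumption (B) below, $\tau_k:=2^{-k}$ and $\ell_k:=\tau_k^{1/(2m)}$.
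After relabeling the generations, \cite[Theorem 11]{ch} gives nested partitions $\cd_k$,
$k\in\mathbb Z$, of $\cx$ minus a null set, and $c>0$, with the following properties.
Each $Q\in\cd_k$ has diameter less than $\ell_k/2$, contains a ball $B(x_Q,c\ell_k)$,
and satisfies
\begin{equation}\label{thin}
\mu(\{x\in Q:\ d(x,\cx\setminus Q)\le s\ell_k\})\ls s^c\mu(Q),\qquad s>0.
\end{equation}
Cubes of different generations are regarded as distinct. For $Q\in\cd_k$ let
$k(Q):=k$, $B_Q:=B(x_Q,\ell_k)$ and $\omega_Q:=\omega_{B_Q}$. We write $Q\sub R$ if
$Q\subset R$ and $k(Q)\ge k(R)$; then $\omega_Q\le2\omega_R$. Averaging over the cubes
of $\cd_k$ is denoted by $\mathbb E_k$. For $N>n$ and $p>0$, doubling gives
\begin{equation}\label{om}
\sum_{Q\in\cd_k}\omega_Q^N\ls1,\qquad \int_\cx\omega_Q^N|g|\ls\mu(Q)\inf_Q\cm g,\qquad
\omega_Q^{n/p}\av g{p,Q}\ls\cm_pg.
\end{equation}
Hence, by the Cauchy-Schwarz inequality,
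\begin{equation}\label{one}
\Big\|\sum_{Q\in\cd_k}y_Q\omega_Q^N\Big\|_2^2\ls\sum_{Q\in\cd_k}|y_Q|^2\mu(Q).
\end{equation}

The next lemma is a form of Garsia's inequality \cite{ga}.

\begin{lemma}\label{garsia}
Let $R$ be a cube, $c_Q\ge0$, $F:=\sum_{Q\sub R}c_Q\chi_Q$ and
$$\mathcal C(x):=\sup_{x\in J\sub R}\frac1{\mu(J)}\sum_{Q\sub J}c_Q\mu(Q).$$
Then $\|F\|_{L^s(R)}\le s\|\mathcal C\|_{L^s(R)}$ for $s\in(1,\infty)$.
\end{lemma}

\begin{proof}
We may assume that the sum is finite. With $F_Q:=\sum_{Q\sub J\sub R}c_J$ we have
$F^s\le s\sum c_QF_Q^{s-1}\chi_Q$. Passing to maximal cubes gives
$\sum_{F_Q>\lambda}c_Q\mu(Q)\le\int_{\{F>\lambda\}}\mathcal C$. Integration in
$\lambda$ yields $\int F^s\le s\int\mathcal CF^{s-1}$. Now use H\"older's inequality.
\end{proof}

\subsection{Growth functions}

A function $\fai:\cx\times[0,\infty)\to[0,\infty)$ has \emph{upper} (resp.\
\emph{lower}) \emph{type} $p$ if $\fai(x,st)\le Cs^p\fai(x,t)$ for all $x,t$ and all
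$s\ge1$ (resp.\ $s\le1$). It is a \emph{growth function} if it is nondecreasing in $t$,
has upper type $1$ and some lower type $p\in(0,1]$, and the functions $\fai(\cdot,t)$,
$t>0$, are weights lying uniformly in some Muckenhoupt class $A_q$. They then lie
uniformly in some reverse H\"older class $RH_s$, $s>1$, which is written
$\fai\in\mathbb{RH}_s$. Let $I(\fai)$ be the infimum of the upper types, $i(\fai)$ the
supremum of the lower types, $q(\fai)$ the infimum of such $q$, and $r(\fai)$ the
supremum of such $s$. Put $\fai(E,t):=\int_E\fai(x,t)\,d\mu(x)$,
$$\rho(g):=\int_\cx\fai(x,|g(x)|)\,d\mu(x),\qquad
\|g\|_{L^\fai}:=\inf\{\lambda>0:\ \rho(g/\lambda)\le1\}.$$
One has $\rho(\sum|g_j|)\ls\sum\rho(g_j)$; see \cite[Section 2.2]{b} for these facts.
From now on $\fai$ is an arbitrary growth function, and we fix
$\theta\in(0,i(\fai)/q(\fai))$.

\begin{lemma}\label{gf}
Let $0<p_0<i(\fai)$ and $q_0>q(\fai)$.

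{\rm(i)} $\fai(\lambda B,st)\ls[\mu(\lambda B)/\mu(B)]^{q_0}s^{p_0}\fai(B,t)$ for
$\lambda\ge1$ and $s\ls1$.

{\rm(ii)} If $q>I(\fai)[r(\fai)]'$, then $\rho(g\chi_B)\ls\fai(B,\av g{q,B})$.

{\rm(iii)} $\rho(g)\sim\sum_{i\in\mathbb Z}\fai(\{|g|>2^i\},2^i)$ and
$\rho(\cm_\theta g)\ls\rho(g)$.
\end{lemma}

\begin{proof}
Part (i) follows from the $A_{q_0}$ condition and the lower type. For (ii), take an
upper type $p_1$ with $q/p_1>[r(\fai)]'$. Apply H\"older's inequality to
$\fai(x,|g|)\ls[1+(|g|/t)^{p_1}]\fai(x,t)$ with $t=\av g{q,B}$.

The first claim of (iii) follows from the type conditions. For the second, arrange
that $\theta q_0<p_0$. The weighted maximal theorem gives
$$\fai(\{\cm_\theta g>2^i\},2^i)\ls
\int_{\{|g|>2^{i-1}\}}(2^{-i}|g|)^{\theta q_0}\fai(x,2^i)\,d\mu(x).$$
Sum over $i$, using the lower type $p_0$.
\end{proof}

A \emph{tree} with \emph{top} $R$ is a nonempty family $\cs$ of cubes $Q\sub R$ such
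that $Q\in\cs$ and $Q\sub J\sub R$ imply $J\in\cs$.

\begin{lemma}\label{stop}
Let $\gamma_Q\in[0,\infty)$ satisfy $\gamma_Q\ge\gamma_J$ for $Q\sub J$, and suppose
that $\gamma_Q\to0$ along every chain of ancestors. Let $\gamma:=\sup_Q\gamma_Q\chi_Q$.
Then $\{Q:\gamma_Q>0\}$ is a disjoint union of trees $\cs$, with tops $R_\cs$ and
numbers $t_\cs>0$, such that $\gamma_Q\le2t_\cs$ for $Q\in\cs$,
$$\sum_\cs t_\cs\chi_{R_\cs}\le2\gamma\quad\text{and}\quad
\sum_\cs\fai(B_{R_\cs},\lambda t_\cs)\ls\rho(\lambda\gamma)\quad\text{for all }\lambda>0.$$
\end{lemma}

\begin{proof}
Split each class $\{Q:2^i<\gamma_Q\le2^{i+1}\}$ according to its maximal elements and
put $t_\cs:=2^i$. For fixed $i$ the tops are disjoint and lie in $\{\gamma>2^i\}$.
Now use Lemma \ref{gf}(i) and the lower type of $\fai$.
\end{proof}

\subsection{Assumptions on the operator $L$}

The following two assumptions of \cite{b} are in force until Section \ref{s8}.

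\medskip
\noindent{\bf Assumption (A).} $L$ is injective and sectorial of angle less than
$\pi/2$ in $L^2(\cx)$, and has a bounded $H_\infty$-calculus.

\medskip
\noindent{\bf Assumption (B).} There are $m\in\mathbb N$ and $1\le p_L<2<q_L\le\infty$
such that, for all integers $k\ge0$ and all $p_L<p\le q<q_L$, the family $(tL)^ke^{-tL}$
satisfies $L^p$-$L^q$ off-diagonal estimates on balls of order $m$
(\cite[Definition 2.7]{b}, after \cite{am}).

\medskip
Put $P_t:=e^{-t^{2m}L}$ and $\Psi_t:=t^{2m}LP_t$, and let $T_t$ denote $(t^{2m}L)^kP_t$
for any fixed $k\ge0$. Apply (B) with $B=B(x,t)$, splitting $g$ over $4B$ and the annuli
$S_j(B)$. For $p_L<p\le q<q_L$ this gives
\begin{equation}\label{od}
\av{T_tg}{q,B(x,t)}^p\ls\cp_t(|g|^p)(x),\qquad
\cp_th(x):=\frac1{V(x,t)}\int_\cx\omega_{B(x,t)}^A\,h\,d\mu,
\end{equation}
where $A$ is as large as we please. For $k\in\mathbb N$ let
$$S_{L,k}f(x):=\Big[\int_0^\infty\av{(t^{2m}L)^kP_tf}{2,B(x,t)}^2\frac{dt}t\Big]^{1/2},
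\qquad S_L:=S_{L,1}.$$
The space $H_{\fai,\,L}$ is the completion of $\{f\in L^2:S_Lf\in L^\fai\}$ under
$\|S_Lf\|_{L^\fai}$.

We quote two results. By (A) and \cite{mc},
$$\|f\|_2^2\sim\int_0^\infty\|\Psi_tf\|_2^2\frac{dt}t\sim\|S_Lf\|_2^2,$$
and $P_t\to0$ strongly as $t\to\infty$. By \cite[Theorem 2.13]{b}, $S_{L,k}$ is bounded
on $L^p$ for $p\in(p_L,q_L)$. The adjoint $L^*$ satisfies (A) and (B) with the exponents
$(q_L',p_L')$.

\begin{lemma}\label{loc}
Let $0<s\le t$ and $p\in(p_L,q_L)$. Then $T_s$ is uniformly bounded on $L^p$,
$$\av{T_sg}{p,B(x,t)}^p\ls\cp_t(|g|^p)(x)\quad\text{and}\quad
\int_0^t\av{\Psi_sg}{2,B(x,t)}^2\frac{ds}s\ls\cp_t(|g|^2)(x).$$
\end{lemma}

\begin{proof}
Integrating \eqref{od} gives the $L^p$ bound. This and the quadratic estimate handle
$g\chi_{B(x,4t)}$. If $g$ vanishes on $B(x,4t)$, then \eqref{fub} and \eqref{od} give
$\av{T_sg}{p,B(x,t)}^p\ls(s/t)^{A-n}\cp_t(|g|^p)(x)$.
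\end{proof}

We write
$$g\prec_t\sigma\quad\text{if}\quad\av g{2,B(x,t)}\ls\sigma(x)\ \text{for all }x\in\cx.$$
This implies $\|g\|_2\ls\|\sigma\|_2$. We call $\sigma\ge0$ \emph{$t$-tempered} if
$\sigma(x)\ls[1+d(x,y)/t]^{C}\sigma(y)$ for all $x,y$, with fixed constants. For example,
a fixed power of $\omega_B$ is $t$-tempered for $t\le r_B$. If $\sigma$ is $t$-tempered,
then Fubini's theorem, \eqref{od} and Lemma \ref{loc} give the following rules, which
we use freely.
\begin{enumerate}
\item[(T1)] If $g\prec_s\sigma$ with $s\ls t$, then $g\prec_t\sigma$ and
$\cp_t(|g|^2)\ls\sigma^2$.
\item[(T2)] If $g\prec_t\sigma$, then $T_sg\prec_t\sigma$ for $s\ls t$, and
$\av{P_tg}{q,B(x,t)}\ls\sigma(x)$ for $q<q_L$.
\item[(T3)] If $g\prec_t\sigma$ and $0\le i\le K$, then
$(t^{2m}L)^{-i}(I-P_t)^Kg\prec_t\sigma$.
\end{enumerate}
For (T3), put $U_t:=t^{-2m}\int_0^{t^{2m}}e^{-sL}\,ds$. Then
\begin{equation}\label{U}
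(t^{2m}L)^{-i}(I-P_t)^K=U_t^i(I-P_t)^{K-i}.
\end{equation}
This is the integral of $e^{-sL}$, $0\le s\le Kt^{2m}$, against a measure of total
variation at most $2^K$.

\section{Molecules and their area functions}\label{s3}

From now on, $M\in\mathbb N$ and $\epsilon$ satisfy
\begin{equation}\label{par}
M>\frac n{2m}\Big[\frac{q(\fai)}{i(\fai)}-\frac1{p_L}\Big],\qquad
\epsilon>\frac{nq(\fai)}{i(\fai)}.
\end{equation}
In particular, $\epsilon>n$.

\begin{definition}
Let $B$ be a ball of radius $r$, let $\alpha\in L^2$ lie in the range of $L^M$, and put
$b_i:=(r^{2m}L)^{-i}\alpha$ for $0\le i\le M$.

(i) For $q\in(p_L,q_L)$, $\alpha$ is an \emph{$L^q$-molecule} on $B$ if
$\av{b_i\chi_{S_j(B)}}{q,2^jB}\le2^{-j\epsilon}$ for all $i$ and $j$.

(ii) $\alpha$ is a \emph{$\bmo$-molecule} on $B$ if, for all $x\in\cx$,
\begin{align}
\av{b_i}{2,B(x,r)}&\le\omega_B(x)^\epsilon,\qquad 0\le i\le M,\label{m1}\\
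\av{(I-P_t)\alpha}{2,B(x,t)}&\le\omega_B(x)^\epsilon,\qquad 0<t\le r.\label{m2}
\end{align}

(iii) $\alpha$ is a \emph{bounded molecule} on $B$ if \eqref{m1} holds and
$|\alpha|\le\omega_B^\epsilon$.

For $f\in L^2$, the quantities $\|f\|_{\mol q}$, $\|f\|_{\mol\bmo}$ and
$\|f\|_{\mol\infty}$ are the infima of all $\lambda>0$ such that
$$f=\sum_jt_j\alpha_j\ \text{in }L^2\quad\text{and}\quad\sum_j\fai(B_j,t_j/\lambda)\le1$$
for some $t_j\ge0$ and molecules $\alpha_j$ on $B_j$ of the respective kind. Here
$\inf\emptyset=\infty$. The molecular spaces are the corresponding completions.
\end{definition}

\begin{remark}
The molecules of \cite{b} are those of (i) multiplied by $\|\chi_B\|_{L^\fai}^{-1}$, a
factor which cancels in the quasi-norm. The condition on $M$ in \eqref{par} is the one
of \cite{pr} for elliptic operators. For $n\ge2$ it is implied by the one in
\cite[Theorem 4.8]{b}. We do not claim that \eqref{par} is optimal.
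\end{remark}

\begin{proposition}\label{syn}
Assume one of the following:

{\rm(a)} $q\in(p_L,q_L)$ and $\alpha$ is an $L^q$-molecule on $B$;

{\rm(b)} $q\in(2,\infty)$ and $\alpha$ is a $\bmo$-molecule on $B$;

{\rm(c)} $q\in(2,\infty)$, \eqref{m1} holds, and $\av\alpha{q,B(x,r)}\le\omega_B(x)^\epsilon$
for all $x$.

\noindent Let $p_L<p<\min\{2,q\}$ and $\nu_j:=\mu(2^jB)/\mu(B)$. Then
\begin{equation}\label{kap}
\kappa_j:=\av{\chi_{S_j(B)}S_L\alpha}{q,2^jB}\ls2^{-j\epsilon}+2^{-2mMj}\nu_j^{-1/p},
\end{equation}
and $\sum_j\fai(2^jB,t\kappa_j)\ls\fai(B,t)$ for all $t>0$.
\end{proposition}

\begin{proof}
The last claim follows from \eqref{kap}, Lemma \ref{gf}(i) and $\nu_j\ls2^{jn}$. Indeed,
by \eqref{par} we may choose $p,p_0,q_0$ with $\epsilon p_0>nq_0$ and
$2mMp_0>n(q_0-p_0/p)$.

To prove \eqref{kap}, let $\ell_k\le r<\ell_{k-1}$. Let $S^-\alpha$ and $S^+\alpha$ be
the parts of $S_L\alpha$ with $t<\ell_k$ and $t\ge\ell_k$. In $S^+\alpha$ we use
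$$\Psi_t\alpha=(r/t)^{2mM}(t^{2m}L)^{M+1}P_tb_M.$$
Let $g\in\{\alpha,b_M\}$. Since $\epsilon>n$, we have $\|g\|_p^p\ls\mu(B)$. Write
$g=g'+g''$, where $g':=g\chi_{2^{j-2}B}$ if $j\ge2$ and $g':=0$ otherwise. For
$x\in S_j(B)$, \eqref{od} gives
$$\av{T_tg'}{2,B(x,t)}\ls\nu_j^{-1/p}(1+2^jr/t)^{-2mM-1}.$$
Moreover, $\int_0^\infty(r/t)^{4mM}(1+2^jr/t)^{-4mM-2}\frac{dt}t\sim2^{-4mMj}$. So the
contributions of $\alpha'$ to $S^-\alpha$ and of $b_M'$ to $S^+\alpha$ are at most
$C2^{-2mMj}\nu_j^{-1/p}$ on $S_j(B)$.

In case (a), $\|g''\|_q\ls2^{-j\epsilon}\mu(2^jB)^{1/q}$, and the $L^q$-boundedness of
$S_L$ and $S_{L,M+1}$ finishes the proof.

In cases (b) and (c), $b_M''\prec_r2^{-j\epsilon}$. By (T1) and (T2), $b_M''$ contributes
at most $C2^{-j\epsilon}$ to $S^+\alpha$. It remains to prove that
\begin{equation}\label{small}
\av{S^-\alpha}{q,R}\ls\omega_B(x_R)^\epsilon,\qquad R\in\cd_k.
\end{equation}
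For $Q\in\cd_i$, $Q\sub R$, put
$c_Q:=\int_{\ell_{i+1}}^{\ell_i}\av{\Psi_s\alpha}{2,2B_Q}^2\frac{ds}s$. In the notation
of Lemma \ref{garsia}, $(S^-\alpha)^2\ls F$ on $R$ and
$$\mathcal C(x)\ls\sup_{t\le r}\mathcal J(x,t),\qquad
\mathcal J(x,t):=\int_0^t\av{\Psi_s\alpha}{2,B(x,3t)}^2\frac{ds}s.$$
In case (c), Lemma \ref{loc} gives
$\mathcal C\ls\cm(|\alpha|^2\chi_{2B_R})+\omega_B^{2\epsilon}$ on $R$. Then \eqref{small}
follows from Lemma \ref{garsia} and the maximal theorem in $L^{q/2}$.

In case (b), $(I-P_s)\alpha\prec_t\omega_B^\epsilon$ for $s\le t\le r$. The identity
$$\Psi_t\alpha=\Psi_t(I-U_t)\alpha+P_t(I-P_t)\alpha$$
therefore gives $\Psi_t\alpha\prec_t\omega_B^\epsilon$. Since
$\Psi_s\alpha=\Psi_s(I-P_t)\alpha+(s/t)^{2m}P_s\Psi_t\alpha$, Lemma \ref{loc} yields
$\mathcal J(x,t)\ls\omega_B(x)^{2\epsilon}$. Lemma \ref{garsia} again gives \eqref{small}.
\end{proof}

\begin{corollary}\label{cor}
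Let $q>\max\{2,I(\fai)[r(\fai)]'\}$ and let $f=\sum t_j\alpha_j$ in $L^2$, where each
$\alpha_j$ satisfies {\rm(b)} or {\rm(c)} on $B_j$. Then
$\rho(S_Lf)\ls\sum\fai(B_j,t_j)$. If all $\alpha_j$ satisfy {\rm(c)}, the same bound holds
for $\rho(f)$.
\end{corollary}

\begin{proof}
We have $S_Lf\le\sum t_jS_L\alpha_j$ and $|f|\le\sum t_j|\alpha_j|$ almost everywhere.
Split each term over the annuli of $B_j$ and apply Lemma \ref{gf} and
Proposition \ref{syn}.
\end{proof}

\section{Bounded building blocks}\label{s4}

Fix $N>\max\{\epsilon+2n+1,\,n+n/\theta\}$ and put
$$K:=M+1,\qquad E_k:=e^{-\tau_kL},\qquad D_k:=(I-E_k)^K,\qquad \Pi_k:=I-D_k.$$
Then $E_{k-1}=E_k^2$ and $\Pi_k=E_k\pi_1(E_k)$, where $\pi_1$ is the polynomial
$[1-(1-z)^K]/z$. The next proof uses the familiar device of truncating and iterating.

\begin{lemma}\label{trunc}
Let $\sigma\in L^2$ be $\ell_k$-tempered and $g\pk\sigma$. Then $g=D_kh+e$ with
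$h\pk\sigma$ and $|e|\ls\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\sigma>0$. Put $[g]:=\sup_x\av g{2,B(x,\ell_k)}/\sigma(x)$ and fix
$q\in(2,q_L)$. By (T2), $\av{\Pi_kg}{q,B(x,\ell_k)}\ls[g]\sigma(x)$. Let $g_1$ be the
restriction of $\Pi_kg$ to the set $\{|\Pi_kg|>\Lambda[g]\sigma\}$. Then
$[g_1]\le C\Lambda^{1-q/2}[g]\le[g]/2$ for a fixed large $\Lambda$, and
$$g=D_kg+e_0+g_1,\qquad|e_0|\le\Lambda[g]\sigma.$$
Repeat this with $g_1$, and so on. The series $h:=g+g_1+g_2+\cdots$ and
$e:=e_0+e_1+\cdots$ converge geometrically in $L^2$ and have the required properties.
\end{proof}

For $Q,Q'\in\cd_k$ put $\omega(Q,Q'):=\omega_Q(x_{Q'})$, which is symmetric.

\begin{proposition}\label{blocks}
For $k\in\mathbb Z$, let $u_k,\sigma_k\in L^2$ satisfy $u_{k-1}=E_ku_k$, $u_k\pk\sigma_k$
and $\sigma_k(x)\le[1+d(x,y)/\ell_k]^N\sigma_k(y)$. Using Lemma \ref{trunc}, write
\begin{equation}\label{vk}
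\pi_1(E_k)u_k=D_kc_k+v_k,\qquad c_k\pk\sigma_k,\qquad|v_k|\ls\sigma_k.
\end{equation}
For $Q\in\cd_k$ put $\lambda_Q:=\sigma_k(x_Q)+\sigma_{k-1}(x_Q)$. Then there are functions
$d_Q$ and $\phi_{Q,Q'}=-\phi_{Q',Q}$, $Q,Q'\in\cd_k$, such that
\begin{gather}
d_Q=\chi_Q(v_k-v_{k-1})+\sum_{Q'\in\cd_k}\phi_{Q,Q'},\qquad
|\phi_{Q,Q'}|\ls\lambda_Q\,\omega(Q,Q')^N\omega_Q^N,\label{flow}\\
|d_Q|\ls\lambda_Q\omega_Q^N,\qquad
(\tau_kL)^{-i}d_Q\pk\lambda_Q\omega_Q^N\quad(0\le i\le K),\label{dq}
\end{gather}
and $\sum_{Q\in\cd_k}d_Q=v_k-v_{k-1}$ in $L^2$.
\end{proposition}

\begin{proof}
Let $\pi_2(z):=[(1+z)^K-1]/z$. We have $\pi_1(z)-z\pi_1(z^2)=(1-z)^K\pi_2(z)$ and
$D_{k-1}=D_k(I+E_k)^K$. Hence $v_k-v_{k-1}=D_kH$, where
$$H:=\pi_2(E_k)u_k-c_k+(I+E_k)^Kc_{k-1}\pk\sigma_k+\sigma_{k-1}.$$
Put $g_{Q,Q'}:=\chi_Q\Pi_k(\chi_{Q'}H)$. Then
\begin{equation}\label{comm}
D_k(\chi_QH)-\chi_QD_kH=\chi_Q\Pi_kH-\Pi_k(\chi_QH)=\sum_{Q'}(g_{Q,Q'}-g_{Q',Q}).
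\end{equation}
Since $\chi_{Q'}H\pk\lambda_{Q'}\omega_{Q'}^{2N}$, (T2) gives
$$g_{Q,Q'}\pk\sigma_{Q,Q'}:=\lambda_{Q'}\,\omega(Q,Q')^{2N}\omega_Q^N.$$
By Lemma \ref{trunc}, $g_{Q,Q'}=D_kh_{Q,Q'}+e_{Q,Q'}$ with $h_{Q,Q'}\pk\sigma_{Q,Q'}$ and
$|e_{Q,Q'}|\ls\sigma_{Q,Q'}$. Define
$$\phi_{Q,Q'}:=e_{Q,Q'}-e_{Q',Q},\qquad
h_Q:=\chi_QH-\sum_{Q'}(h_{Q,Q'}-h_{Q',Q}),\qquad d_Q:=D_kh_Q.$$
The identity in \eqref{flow} follows from \eqref{comm}.

We have $\omega(Q,Q')^N\lambda_{Q'}\le\lambda_Q$ and $\omega(Q,Q')\omega_{Q'}\le\omega_Q$.
So both $\sigma_{Q,Q'}$ and $\sigma_{Q',Q}$ are at most
$\lambda_Q\omega(Q,Q')^N\omega_Q^N$. This proves the bound in \eqref{flow}. By \eqref{om}
it also gives $|d_Q|\ls\lambda_Q\omega_Q^N$ and $h_Q\pk\lambda_Q\omega_Q^N$, and then
(T3) gives \eqref{dq}. Finally, $\sum_{Q,Q'}|\phi_{Q,Q'}|\in L^2$ by \eqref{one}. So the
$\phi_{Q,Q'}$ cancel when \eqref{flow} is summed over $Q$.
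\end{proof}

\section{The molecular characterization for all growth functions}\label{s5}

\begin{theorem}\label{t1}
Let $L$ satisfy Assumptions {\rm(A)} and {\rm(B)}, let $\fai$ be any growth function, and
let $M,\epsilon$ satisfy \eqref{par}. Then
$$\|S_Lf\|_{L^\fai}\sim\|f\|_{\mol\bmo},\qquad f\in L^2(\cx).$$
Thus $H_{\fai,\,L}=\mol\bmo$ with equivalent quasi-norms.
\end{theorem}

One inequality is Corollary \ref{cor}. The other follows from the next proposition.

\begin{proposition}\label{dec}
Every $f\in L^2$ can be written as $f=\sum t_j\alpha_j$ in $L^2$, where the $\alpha_j$ are
$\bmo$-molecules on balls $B_j$ with radii in $\{\ell_k\}_{k\in\mathbb Z}$, and
$\sum\fai(B_j,\lambda t_j)\ls\rho(\lambda S_Lf)$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{Pieces $m_Q$ such that $Lm_Q$ is bounded.} For $Q\in\cd_k$ put
$$a_Q^2:=\int_{\ell_{k+1}}^{\ell_k}\av{\Psi_tf}{2,Q}^2\frac{dt}t,\qquad
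s_k:=\sup_{Q'\in\cd_k}a_{Q'}\omega_{Q'}^N,\qquad s_Q:=s_k(x_Q)+s_{k-1}(x_Q).$$
If $x\in Q$ and $t\ge\ell_{k+1}$, then $Q\subset B(x,t)$. Hence
$\sum_Qa_Q^2\chi_Q\ls(S_Lf)^2$, and \eqref{one} gives
\begin{equation}\label{l2}
\sum_Qs_Q^2\mu(Q)\ls\sum_k\|s_k\|_2^2\ls\sum_Qa_Q^2\mu(Q)\ls\|f\|_2^2.
\end{equation}
For $t\in(\ell_{k+1},\ell_k)$ we have
$\tau_kLE_kf=(\ell_k/t)^{2m}e^{-(\tau_k-t^{2m})L}\Psi_tf$. Applying Lemma \ref{loc} and
averaging in $t$, we obtain $\tau_kLE_kf\pk s_k$.

Apply Proposition \ref{blocks} with $u_k:=LE_kf$ and $\sigma_k:=s_k/\tau_k$, and put
$m_Q:=L^{-1}d_Q$. For $Q\in\cd_k$, \eqref{dq} becomes
\begin{equation}\label{mq}
|\tau_kLm_Q|\ls s_Q\omega_Q^N,\qquad(\tau_kL)^{-i}m_Q\pk s_Q\omega_Q^N\quad(0\le i\le M).
\end{equation}
We claim that, for every finite family $\mathcal F$ of cubes,
\begin{equation}\label{orth}
\Big\|\sum_{Q\in\mathcal F}m_Q\Big\|_2^2\ls\sum_{Q\in\mathcal F}s_Q^2\mu(Q).
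\end{equation}
Let $F_k$ and $y_k^2$ be the sums of $m_Q$ and of $s_Q^2\mu(Q)$ over $\mathcal F\cap\cd_k$.
By \eqref{mq} and \eqref{one}, $\|(\tau_kL)^{\pm1}F_k\|_2\ls y_k$. Therefore
$\|\Psi_tF_k\|_2\ls\min\{t/\ell_k,\ell_k/t\}^{2m}y_k$. The quadratic estimate and Schur's
test give \eqref{orth}.

By \eqref{l2} and \eqref{orth}, $\sum_Qm_Q$ converges unconditionally in $L^2$. Since
$L^{-1}$ is closed, its part over $\cd_k$ is $L^{-1}v_k-L^{-1}v_{k-1}$. By \eqref{vk},
$$L^{-1}v_k=\Pi_kf-L^{-1}D_kc_k,\qquad\|L^{-1}D_kc_k\|_2\ls\|s_k\|_2.$$
So $L^{-1}v_k$ tends to $f$ as $k\to\infty$ and to $0$ as $k\to-\infty$. Thus
$f=\sum_Qm_Q$.

\medskip
{\bf Step 2.} \emph{The stopping time.} Put
$$G_Q:=\Big(\sum_{J:\,Q\sub J}a_J^2\Big)^{1/2},\qquad
\gamma_Q:=\inf_{x\in Q}\ \sup_{k(Q')\le k(Q)}G_{Q'}\,\omega_{Q'}(x)^{n/\theta}.$$
Then $\gamma_Q\ge\gamma_J$ for $Q\sub J$. In the supremum we have
$\omega_{Q'}(x)^n\mu(Q)\ls\mu(Q')$, so
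$$\gamma_Q^2\,\mu(Q)\ls\sum_{k(J)\le k(Q)}a_J^2\mu(J).$$
Hence $\gamma_Q$ is finite and tends to $0$ along chains of ancestors, and Lemma
\ref{stop} applies. Since $G_Q\ls\inf_QS_Lf$, \eqref{om} gives
$\gamma\ls\cm_\theta(S_Lf)$. By Lemma \ref{gf}(iii),
\begin{equation}\label{cost}
\sum_\cs\fai(B_{R_\cs},\lambda t_\cs)\ls\rho(\lambda S_Lf).
\end{equation}
If $\gamma_Q=0$, then $s_Q=0$ and $m_Q=0$.

We next show that, for each tree $\cs$ and each cube $J$,
\begin{equation}\label{carl}
\sum_{Q\in\cs,\,Q\sub J}s_Q^2\mu(Q)\ls t_\cs^2\mu(J).
\end{equation}
For $Q\in\cd_k$ we have
$s_Q^2\ls\sum_{Q'\in\cd_k\cup\cd_{k-1}}a_{Q'}^2\omega_{Q'}(x_Q)^{2N}$. Consider the pairs
$(Q,Q')$ with $2^{-j-1}<\omega_{Q'}(x_Q)\le2^{-j}$. For these,
$G_{Q'}\ls2^{jn/\theta}t_\cs$ and $Q'\subset C2^jB_J$. The cubes $Q$ paired with a given
$Q'$ have total measure at most $C2^{jn}\mu(Q')$. Also,
$\sum_{G_{Q'}\le y}a_{Q'}^2\chi_{Q'}\le y^2$ for every $y>0$. So the left side of
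\eqref{carl} is at most
$$C\sum_{j\ge0}2^{-2jN}\,2^{jn}\,2^{2jn/\theta}t_\cs^2\,2^{jn}\mu(J)\ls t_\cs^2\mu(J).$$
In particular, $s_Q\ls t_\cs$ for $Q\in\cs$.

\medskip
{\bf Step 3.} \emph{Each tree gives a molecule.} Fix $\cs$ with top $R$. Let $r$ be the
radius of $B_R$ and $\alpha:=t_\cs^{-1}\sum_{Q\in\cs}m_Q$. By \eqref{cost}, it suffices
to prove \eqref{m1} and \eqref{m2} for $B_R$ up to a constant.

By \eqref{om}, $\sum_{Q\in\cs\cap\cd_k}\omega_Q^N\ls\omega_R^\epsilon$. For $1\le i\le M$,
\eqref{mq} and (T1) show that the part of $(r^{2m}L)^{-i}\alpha$ coming from $\cd_k$ is
$\prec_r(\ell_k/r)^{2mi}\omega_R^\epsilon$. Summing over $k\ge k(R)$, and using that
$L^{-i}$ is closed, we obtain \eqref{m1} for $i\ge1$.

Let $t\le r$ and write $\alpha=\alpha^-+\alpha^+$, where $\alpha^-$ collects the
generations with $\ell_k\le t$. We claim that
\begin{equation}\label{minus}
\alpha^-\prec_t\omega_R^\epsilon.
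\end{equation}
Fix $x$. By \eqref{orth} and \eqref{carl}, the cubes with $d(x,x_Q)\le3t$ contribute a
function with $L^2$ norm at most $CV(x,t)^{1/2}$. Such cubes occur only if
$\omega_R(x)\gs1$. For the other cubes and $y\in B(x,2t)$, we have
$\omega_Q(y)\le\ell_{k(Q)}/t$ and $\omega_Q(y)\ls\omega_R(x)$. By \eqref{mq}, \eqref{om} and
\eqref{fub}, those in $\cd_k$ contribute at most $C(\ell_k/t)\omega_R(x)^\epsilon$ to
$\av{\alpha^-}{2,B(x,t)}$. Summing over $k$ proves \eqref{minus}.

Taking $t=r$ in \eqref{minus} gives \eqref{m1} for $i=0$. By (T2), \eqref{minus} also
gives $(I-P_t)\alpha^-\prec_t\omega_R^\epsilon$. For $\alpha^+$ we use the pointwise bound
in \eqref{mq}:
$$|t^{2m}L\alpha^+|\ls\sum_{\ell_k>t}(t/\ell_k)^{2m}\omega_R^\epsilon\ls\omega_R^\epsilon.$$
Hence $(I-P_t)\alpha^+=U_t(t^{2m}L\alpha^+)\prec_t\omega_R^\epsilon$. This proves
\eqref{m2}, and with it Proposition \ref{dec} and Theorem \ref{t1}.
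\end{proof}

\section{A necessary and sufficient condition for $L^q$-molecules}\label{s6}

\begin{definition}
We say that $\fai$ satisfies $(R_q)$ if there is a constant $C$ such that, for all
functions $g_j$ vanishing outside balls $B_j$,
$$\sum_j\fai(B_j,\av{g_j}{q,B_j})\le1\quad\Longrightarrow\quad
\rho\Big(\sum_j|g_j|\Big)\le C.$$
\end{definition}

By Lemma \ref{gf}(ii), $(R_q)$ holds if $q>I(\fai)[r(\fai)]'$. Inequalities of this type
are a standard sufficient condition; see, for example, \cite[Section 2]{lyyy}. The main
point below is the necessity, for each individual operator.

\begin{theorem}\label{t2}
Let $L,\fai,M,\epsilon$ be as in Theorem \ref{t1} and $q\in(p_L,q_L)$. Then
\begin{equation}\label{eqq}
\|S_Lf\|_{L^\fai}\sim\|f\|_{\mol q},\qquad f\in L^2(\cx),
\end{equation}
holds if and only if $\fai$ satisfies $(R_q)$. If $\fai(x,t)=w(x)t^p$ with $w\in A_\infty$
and $p\in(0,1]$, then \eqref{eqq} holds if and only if $w\in RH_{(q/p)'}$.
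\end{theorem}

In \cite{b} the molecular series may converge in any $L^s$ with $s\in(p_L,q_L)$. The proof
covers that convention too, since $S_L$ is bounded on $L^s$ and the necessity uses only
finite sums. We need two lemmas.

\begin{lemma}\label{jn}
Let $q\in(p_L,q_L)$. If $\epsilon'$ is large enough, then each $\bmo$-molecule with
parameters $(M,\epsilon')$ is a bounded multiple of an $L^q$-molecule with parameters
$(M,\epsilon)$ on the same ball.
\end{lemma}

\begin{proof}
Fix $s\in(\max\{2,q\},q_L)$. By \eqref{kap}, $\|S_L\alpha\|_s\ls\mu(B)^{1/s}$. The
Calder\'on formula $\alpha=c\int_0^\infty\Psi_t^2\alpha\frac{dt}t$ gives, for
$g\in L^2\cap L^{s'}$,
$$\Big|\int\alpha\overline g\Big|\ls\int S_L\alpha\,S_{L^*}g\ls\mu(B)^{1/s}\|g\|_{s'}.$$
So $\|b_0\|_s\ls\mu(B)^{1/s}$. Since $b_i=P_rb_i+U_rb_{i-1}$, (T2) and induction give
$\|b_i\|_s\ls\mu(B)^{1/s}$ for all $i\le M$. On the other hand, \eqref{m1} gives
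$\av{b_i\chi_{S_j(B)}}{2,2^jB}\ls2^{-j\epsilon'}$. Now use H\"older's inequality.
\end{proof}

\begin{lemma}\label{low}
There is $c>0$ such that each cube $Q$ lies in a ball $B^*$ with $\mu(B^*)\ls\mu(Q)$ and
$\mu(\{x\in B^*:S_L\chi_Q(x)>c\})\gs\mu(Q)$.
\end{lemma}

\begin{proof}
We have $\|S_L\chi_Q\|_2^2\gs\mu(Q)$, and $\|S_L\chi_Q\|_s^s\ls\mu(Q)$ for some $s<2$ and
some $s>2$. The bound with $s<2$ shows that, for small $c$, the set
$Z:=\{S_L\chi_Q>c\}$ carries at least half of $\|S_L\chi_Q\|_2^2$. The bound with $s>2$
then gives $\mu(Z)\gs\mu(Q)$.

For $x\in S_j(B_Q)$, $j\ge2$, we have $[S_L\chi_Q(x)]^2\ls\mu(Q)/\mu(2^jB_Q)$. This
follows from \eqref{od} for $t\le2^j\ell_{k(Q)}$ and from the quadratic estimate for
larger $t$. So $Z$ lies in the increasing union of those balls $2^jB_Q$ whose measure is
at most $C\mu(Q)$. One of them contains half of the measure of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
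Proposition \ref{dec} and Lemma \ref{jn} give $\|f\|_{\mol q}\ls\|S_Lf\|_{L^\fai}$ for
every $\fai$. If $(R_q)$ holds and $f=\sum t_j\alpha_j$, apply $(R_q)$ to the functions
$t_j\chi_{S_i(B_j)}S_L\alpha_j$ on the balls $2^iB_j$. With Proposition \ref{syn}(a), this
gives the converse inequality.

Now assume \eqref{eqq}. Let $g_j\ge0$ vanish outside $B_j$, put $t_j:=\av{g_j}{q,B_j}$, and
suppose that $\sum\fai(B_j,t_j)\le1$. We must show that $F:=\sum g_j$ satisfies
$\rho(F)\ls1$.

By Fatou's lemma and Lebesgue's differentiation theorem, we may assume that there are
finitely many $j$, and replace $g_j$ by $\mathbb E_kg_j$ with $k$ large. Thus $g_j$ is
constant on the cubes of $\cd_k$, vanishes outside $2B_j$, and
$\|g_j\|_q^q\le t_j^q\mu(B_j)$. Let $\Lambda$ be a large constant, chosen below. Since
$\rho(\sum t_j\chi_{2B_j})\ls1$, we may discard the part of $g_j$ where
$g_j\le\Lambda t_j$. Then $\mu(Q)\le\Lambda^{-q}\mu(B_j)$ whenever $Q\in\cd_k$ and
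$g_j\ne0$ on $Q$.

Put $\Delta_j:=(I-P_{r_{B_j}})^M$ and fix $s\in(p_L,2)$. For such $Q$ and $j$, \eqref{od}
gives
$$\|(I-\Delta_j)\chi_Q\|_2\ls\mu(B_j)^{\frac12-\frac1s}\mu(Q)^{\frac1s}
\le\delta\,\mu(Q)^{\frac12},\qquad\delta:=\Lambda^{-q(\frac1s-\frac12)}.$$
Let $F_Q$ be the value of $F$ on $Q\in\cd_k$ and $f_Q:=\sum_j\Delta_j(g_j\chi_Q)$. Then
$$\|S_L(f_Q-F_Q\chi_Q)\|_2\ls\delta F_Q\,\mu(Q)^{1/2}.$$
Choose $\Lambda$ so that $\delta$ is small. By Lemma \ref{low} and Chebyshev's inequality,
$S_Lf_Q\ge cF_Q/2$ on a fixed proportion of $B^*$. Therefore
\begin{equation}\label{F}
F\ls\cm_\theta\big(\max_QS_Lf_Q\big).
\end{equation}

Let $\varepsilon=\sum_Q\varepsilon_Q\chi_Q$ with $\varepsilon_Q=\pm1$; only finitely many
cubes matter. Put $f^\varepsilon:=\sum_Q\varepsilon_Qf_Q=\sum_j\Delta_j(\varepsilon g_j)$.
By \eqref{U} and Lemma \ref{loc}, $\Delta_j(\varepsilon g_j)$ is $Ct_j$ times an
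$L^q$-molecule on $B_j$. So \eqref{eqq} gives $\rho(S_Lf^\varepsilon)\ls1$. Changing one
sign $\varepsilon_Q$ changes $f^\varepsilon$ by $\pm2f_Q$. Hence, for each $x$, at least
half of the choices of signs satisfy $S_Lf^\varepsilon(x)\ge\max_QS_Lf_Q(x)$. Averaging
over the signs gives $\rho(\max_QS_Lf_Q)\ls1$. By \eqref{F} and Lemma \ref{gf}(iii),
$\rho(F)\ls1$.

Finally, let $\fai(x,t)=w(x)t^p$. By homogeneity and subadditivity, $(R_q)$ is equivalent
to $\int_B|g|^pw\ls w(B)\av g{q,B}^p$ for all $B$ and $g$. By duality in $L^{q/p}(B)$, this
means that $w\in RH_{(q/p)'}$.
\end{proof}

\section{The characterization by bounded molecules}\label{s7}

\begin{theorem}\label{t3}
Let $L,\fai,M,\epsilon$ be as in Theorem \ref{t1}. Then
$$\|f\|_{\mol\infty}\sim\|f\|_*:=\|S_Lf\|_{L^\fai}+\|f\|_{L^\fai},\qquad f\in L^2(\cx).$$
If $(R_q)$ holds for some $q\in(p_L,q_L)$, in particular under \eqref{old}, then
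$H_{\fai,\,L}=\mol\infty$ with equivalent quasi-norms.
\end{theorem}

In this section, for $0\ne f\in L^2$ we put
$$u_k:=E_kf,\qquad\sigma_k:=\sup_{Q\in\cd_k}\av{u_k}{2,Q}\,\omega_Q^N,\qquad
f^*:=\sup_k\sigma_k.$$
Then $u_k\pk\sigma_k$, $\|\sigma_k\|_2\ls\|u_k\|_2$ and
$\sigma_k(x)\ls\|u_k\|_2V(x,\ell_k)^{-1/2}$.

\begin{lemma}\label{max}
We have $\|f^*\|_2\ls\|f\|_2$ and $\|f^*\|_{L^\fai}\ls\|f\|_*$.
\end{lemma}

\begin{proof}
By \eqref{od} and \eqref{om}, $f^*\ls\cm_\theta\cm_pf$ for $p\in(p_L,2)$. This gives the
first bound.

Write $f=\sum t_j\alpha_j$ as in Proposition \ref{dec}, with $M$ enlarged, in this proof
only, so that $2mM\ge\epsilon$. Let $\ell_{k_j}$ be the radius of $B_j$. Put
$W:=\sum t_j\omega_{B_j}^\epsilon$ and $G:=|f|+W$. By Lemma \ref{gf}(i),
$\|G\|_{L^\fai}\ls\|f\|_*$. It therefore suffices to prove that $\sigma_k\ls\cm_\theta G$.

If $k_j\le k$, then $(I-E_k)\alpha_j\pk\omega_{B_j}^\epsilon$ by \eqref{m2}. If $k_j>k$,
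then \eqref{m1} with $i=M$, (T1) and (T2) give
$$E_k\alpha_j\pk(\ell_{k_j}/\ell_k)^{2mM}\,\omega_{B(x_{B_j},\ell_k)}^\epsilon
\le\omega_{B_j}^\epsilon.$$
In both cases (T2) yields $E_k(I-E_k)\alpha_j\pk\omega_{B_j}^\epsilon$. Hence
\begin{equation}\label{err}
\av{u_k-E_ku_k}{2,Q}\ls\inf_QW,\qquad Q\in\cd_k.
\end{equation}
Define $g_l:=\sum_{k_j=l}t_j|\alpha_j|$ for $l>k$, and
$$g_k:=\sum_{k_j\le k}t_j|(I-E_k)\alpha_j|+\sum_{k_j>k}t_j|E_k\alpha_j|.$$
Then $|f-u_k|\le\sum_{l\ge k}g_l$ and $\sum_{l\ge k}\mathbb E_lg_l\ls W$.

Fix $Q\in\cd_k$ and $\eta\in(0,1)$, and put $\beta:=\av G{\theta,Q}$, which we may assume
finite. By Chebyshev's inequality, $|f|+\sum\mathbb E_lg_l\le C_\eta\beta$ on $Q$ outside a
set of measure at most $\eta\mu(Q)$. We argue as in Lenglart's inequality \cite{le}. The
set $Y_l:=Q\cap\{\sum_{i=k}^l\mathbb E_ig_i\le C_\eta\beta\}$ is a union of cubes of
$\cd_l$, so
$$\sum_l\int_{Y_l}g_l=\sum_l\int_{Y_l}\mathbb E_lg_l\le C_\eta\beta\mu(Q).$$
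Thus $|u_k|\le(1+1/\eta)C_\eta\beta$ on $Q\setminus Z$, where $\mu(Z)\le2\eta\mu(Q)$. On
$Z$ we use \eqref{err}, H\"older's inequality and
$\av{E_ku_k}{q,Q}\ls\sigma_k(x_Q)$, with a fixed $q\in(2,q_L)$. We obtain
$$\av{u_k}{2,Q}\le C_\eta'\beta+C\eta^{\frac12-\frac1q}\sigma_k(x_Q).$$
Choose $\eta$ so that the last coefficient is at most $1/2$. Multiply by $\omega_Q^N$ and
take the supremum over $Q$. Since $\sigma_k(x_Q)\omega_Q^N\le\sigma_k$, \eqref{om} gives
$\sigma_k\le C\cm_\theta G+\sigma_k/2$. As $\sigma_k$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix $q>\max\{2,I(\fai)[r(\fai)]'\}$. A bounded molecule satisfies (c) of Proposition
\ref{syn}, so Corollary \ref{cor} gives $\|f\|_*\ls\|f\|_{\mol\infty}$.

Conversely, let $\|f\|_*<\infty$. Apply Proposition \ref{blocks} to $u_k$ and $\sigma_k$.
Since $\|u_k\|_2\to0$ as $k\to-\infty$, Lemma \ref{stop} applies to
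$\gamma_Q:=\sup_{J:\,Q\sub J}\lambda_J$, and $\gamma\ls f^*$. By Lemma \ref{max},
\begin{equation}\label{cost2}
\Big\|\sum_\cs t_\cs\chi_{R_\cs}\Big\|_2\ls\|f\|_2,\qquad
\sum_\cs\fai\Big(B_{R_\cs},\frac{t_\cs}{\|f\|_*}\Big)\ls1.
\end{equation}

{\bf Step 1.} \emph{The boundary of a tree.} Fix $\cs$ with top $R$, and let $r$ be the
radius of $B_R$. For $Q\in\cs$ put
$\beta_Q:=\sum_{Q'\in\cd_{k(Q)}\setminus\cs}\omega(Q,Q')^N$. For a cube $J$, let
$\partial(J)$ be the sum of $\omega(Q,Q')^N[\mu(Q)+\mu(Q')]$ over all pairs of the same
generation with $Q\sub J$ and $Q'\not\sub J$. For such a pair in $\cd_k$ and $x\in Q$,
$$\mu(Q')\ls\omega(Q,Q')^{-n}\mu(Q),\qquad
\omega(Q,Q')\ls[1+d(x,\cx\setminus J)/\ell_k]^{-1}.$$
So \eqref{om} and \eqref{thin} give
$$\partial(J)\ls\sum_{k\ge k(J)}\int_J\Big[1+\frac{d(x,\cx\setminus J)}{\ell_k}\Big]^{-1}
d\mu(x)\ls\mu(J).$$
Let $J\in\cs$, and let $J_i$ be the maximal cubes $J_i\sub J$ not in $\cs$. They are
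disjoint, and no cube of $\cs$ lies below any of them. Each $Q'\notin\cs$ satisfies
$Q'\not\sub J$ or $Q'\sub J_i$ for some $i$. Hence
$$\sum_{Q\in\cs,\,Q\sub J}\beta_Q\mu(Q)\le\partial(J)+\sum_i\partial(J_i)\ls\mu(J).$$
By Lemma \ref{garsia}, $\|\sum_{Q\in\cs}\beta_Q\chi_Q\|_{2q}\ls\mu(R)^{1/(2q)}$. By duality
and \eqref{om}, the same bound holds for
$\Theta:=\chi_R+\sum_{Q\in\cs}\beta_Q\omega_Q^{n+1}$. Consequently,
\begin{equation}\label{Phi}
\Phi_\cs:=\omega_R^\epsilon+\omega_R^{\epsilon+n}\Theta^2\quad\text{satisfies}\quad
\av{\Phi_\cs}{q,B(x,r)}\ls\omega_R(x)^\epsilon.
\end{equation}
By \eqref{fub} and \eqref{om}, $\int\Phi_\cs|h|\ls\int_R\cm(\cm_{q'}h)$ for $h\in L^2$.
Since $q'<2$, duality and \eqref{cost2} give
\begin{equation}\label{dom}
\Big\|\sum_\cs t_\cs\Phi_\cs\Big\|_2\ls\|f\|_2.
\end{equation}

{\bf Step 2.} \emph{Summation over trees.} Put
$\alpha_\cs^{(l)}:=t_\cs^{-1}\sum_{Q\in\cs,\,|k(Q)|\le l}d_Q$ and insert \eqref{flow}. At
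each point the terms $\chi_Q(v_k-v_{k-1})$ telescope, and the two end terms are at most
$Ct_\cs$. The terms $\phi_{Q,Q'}$ with $Q'\in\cs$ cancel. Therefore
\begin{equation}\label{maj}
|\alpha_\cs^{(l)}|\ls\chi_R+\sum_{Q\in\cs}\beta_Q\omega_Q^N
\ls\omega_R^{\epsilon+n}\Theta\le\Phi_\cs.
\end{equation}
For $1\le i\le M$, \eqref{dq} shows that $(r^{2m}L)^{-i}\alpha_\cs^{(l)}$ converges in
$L^2$ to a function which is $\prec_r\omega_R^\epsilon$, exactly as in Step 3 of
Proposition \ref{dec}. The graph of $L^{-i}$ is weakly closed. So $\alpha_\cs^{(l)}$
converges weakly to a function $\alpha_\cs$ which satisfies \eqref{maj} and, up to a
constant, \eqref{m1}.

We have $\sum_\cs t_\cs\alpha_\cs^{(l)}=v_l-v_{-l-1}$, and
$\|v_{-l-1}\|_2\ls\|u_{-l-1}\|_2\to0$. Also $v_l=\Pi_lf-D_lc_l$ tends weakly to $f$,
because $\|c_l\|_2\ls\|f\|_2$ and $D_l^*\to0$ strongly. By \eqref{dom}, \eqref{maj} and
dominated convergence, $f=\sum_\cs t_\cs\alpha_\cs$ in $L^2$.

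\medskip
{\bf Step 3.} \emph{Iteration.} Let $\Lambda\ge1$ and
$g:=\alpha_\cs\chi_{\{\Theta>\Lambda\}}$. Then $|g|\ls\Lambda^{-1}\Phi_\cs$, so
$g\prec_r\Lambda^{-1}\omega_R^\epsilon$. Write $g=D_{k(R)}h+e$ by Lemma \ref{trunc} and put
$$\alpha_\cs'':=D_{k(R)}h=g-e,\qquad\alpha_\cs':=\alpha_\cs-\alpha_\cs''.$$
Then $|\alpha_\cs'|\ls\Lambda\omega_R^\epsilon$ and $|\alpha_\cs''|\ls\Lambda^{-1}\Phi_\cs$.
By (T3) and \eqref{Phi}, $\alpha_\cs'$ is $C\Lambda$ times a bounded molecule, and
$\alpha_\cs''$ is $C\Lambda^{-1}$ times a function satisfying (c) of Proposition \ref{syn}.

Let $f_1:=\sum_\cs t_\cs\alpha_\cs''$. By \eqref{dom}, \eqref{cost2} and Corollary
\ref{cor}, a fixed large $\Lambda$ gives
$$f=\sum_\cs t_\cs\alpha_\cs'+f_1,\qquad\|f_1\|_2\le\tfrac12\|f\|_2,\qquad
\|f_1\|_*\le\tfrac12\|f\|_*.$$
Repeat the construction with $f_1$, and so on. In the $i$-th round,
$$\Big\|\sum_\cs t_\cs|\alpha_\cs'|\Big\|_2\ls2^{-i}\|f\|_2,\qquad
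\sum_\cs\fai\Big(B_{R_\cs},\frac{t_\cs}{\|f\|_*}\Big)\ls2^{-ip_0},$$
where $p_0$ is a lower type of $\fai$. Collecting all rounds gives
$\|f\|_{\mol\infty}\ls\|f\|_*$.

For the last assertion, suppose that $(R_s)$ holds for some $s\in(p_L,q_L)$. Applying it
to the annular pieces of $L^s$-molecules and using Theorem \ref{t2}, we obtain
$\|f\|_{L^\fai}\ls\|f\|_{\mol s}\ls\|S_Lf\|_{L^\fai}$.
\end{proof}

\section{Examples}\label{s8}

Here $\cx=\mathbb R^n$ with the Lebesgue measure.

\begin{example}
\emph{Theorem \ref{t2} goes beyond \eqref{old}.} Let $p\in(0,1)$,
$w(x):=|x|^{-n(1-p)}$ and $\fai(x,t):=t+w(x)t^p$. Then $I(\fai)[r(\fai)]'=1/p$, so no $q$
satisfies \eqref{old} if $p\le1/q_L$. But $w\in RH_{(q/p)'}$ for every $q>1$. Hence each
summand of $\fai$ satisfies the inequality of Lemma \ref{gf}(ii), and $(R_q)$ holds. Thus
\eqref{eqq} holds for all $q\in(p_L,q_L)$.
\end{example}

\begin{example}\label{e2}
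Let $q_L\in(2,\infty)$, $a:=n/q_L$ and $Lf:=-|x|^{-a}\Delta(|x|^af)$. This operator is
unitarily equivalent to $-\Delta$ on $L^2(|x|^{-2a}dx)$. Since $|x|^{-2a}\in A_2$, the
weighted Mikhlin theorem \cite{kw} gives (A). The kernel of $(tL)^ke^{-tL}$ is
$|x|^{-a}|y|^a$ times that of $(-t\Delta)^ke^{t\Delta}$. For $q<q_L$ and all balls $B$,
$$\av{|\cdot|^{-a}}{q,B}\,\sup_{y\in2^jB}|y|^a\ls2^{ja}.$$
So (B) holds with $m=1$, $p_L=1$ and this $q_L$. Let $f:=|x|^{-a}\psi$, where
$0\le\widehat\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ and $\psi\ne0$. Then
$\psi(0)\ne0$, $\Delta\psi(0)\ne0$ and $\Psi_tf=-|x|^{-a}t^2\Delta e^{t^2\Delta}\psi$.

(i) \emph{The term $\|f\|_{L^\fai}$ in Theorem \ref{t3} cannot be dropped.} Let $n=1$,
$p\in(0,1]$ and $\fai(x,t):=|x|^{pa-1}t^p$. This weight lies in $A_1$, and it lies in $RH_s$
exactly for $s<(q_L/p)'$. For every $A$,
$\av{\Psi_tf}{2,B(x,t)}\ls t^{2-a}(1+t+|x|)^{-A}$, so $S_Lf\in L^\fai$. But
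$\fai(x,|f(x)|)\sim|x|^{-1}$ near $0$, so $f\notin L^\fai$. By Theorems \ref{t2} and
\ref{t3}, neither $L^q$-molecules with $q<q_L$ nor bounded molecules characterize
$H_{\fai,\,L}$, while Theorem \ref{t1} applies.

(ii) \emph{The usual synthesis operator can be unbounded.} Let $n>2q_L$, so that $a>2$,
and let $\fai(x,t):=|x|^{a-2-n}t$. The area function of $F(y,t):=f(y)\chi_{(1,2)}(t)$ is
bounded and rapidly decreasing, so $F$ lies in the tent space $T_\fai$ of \cite{b}.
However,
$$\pi_{L,\,M}F:=c\int_0^\infty(t^2L)^{M+1}P_tF(\cdot,t)\frac{dt}t=|x|^{-a}\psi_1,$$
where $\psi_1$ has the same properties as $\psi$. The scales $t\sim|x|$ give
$S_L(\pi_{L,\,M}F)(x)\gs|x|^{2-a}$ near $0$. So $S_L(\pi_{L,\,M}F)\notin L^\fai$.
\end{example}

\begin{example}
\emph{Theorem \ref{t1} fails under Davies-Gaffney estimates alone.} Let $n\ge5$, $L:=I$,
$m:=1$, $\fai(x,t):=t$, $M>n/4$ and $\epsilon>n$. Let $t\in(0,1)$, and let $\alpha$ be a
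$\bmo$-molecule on a ball of radius $r$. By \eqref{m1}, $\|\alpha\|_2\ls r^{2M+n/2}$. By
\eqref{m2}, $\|\alpha\|_{L^2(B(0,t))}\ls t^{n/2-2}$ if $t\le r$. Use the first bound if
$r\le t^{1/(4n)}$ and the second otherwise. This gives
$\|\alpha\|_{L^2(B(0,t))}\ls t^\delta r^n$ for some $\delta>0$. Hence $f:=\chi_{B(0,t)}$
satisfies $\|f\|_{\mol\bmo}\gs t^{-\delta}\|f\|_2$. On the other hand,
$\Psi_sf=s^2e^{-s^2}f$ gives $\|S_Lf\|_1\ls\|f\|_2$. Letting $t\to0$ shows that the two
quasi-norms are not equivalent.
\end{example}

\end{document}
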